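\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ltensor}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Barc}{Bar}

\begin{document}

\title{The range of the base change theorem for the cotangent complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

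\begin{abstract}
  The base change theorem of \cite{W2} covers an initial range of degrees.  We study the remaining degrees for noetherian rings.  In positive residue characteristic, base change in all large degrees implies base change from degree~$3$ on.  This bound is optimal, and the statement contains Quillen's conjecture in that characteristic.  In characteristic zero, base change can fail in exactly any prescribed finite set of positive even degrees.  We also show that Andr\'e--Quillen cohomology of noetherian rings is not rigid in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $B$ and $\oA$ be algebras over a ring $A$, put $\oB = B \otimes_A \oA$, and let $J$ be a $\oB$-module.  Cotangent cohomology comes with a base change map
\begin{equation*}
  \rho^p(J) : D^p(\oB/\oA; J) \rightarrow D^p(B/A; J) .
\end{equation*}
Wise \cite[Theorem~2]{W2} proves by sheaf theory that this map is bijective for $p \leq n$ if $\Tor^A_q(B, \oA) = 0$ for $0 < q \leq n$.  Simplicial versions go back to Andr\'e~\cite{An74}, Quillen~\cite{Q} and Illusie~\cite{Illusie}.  Section~\ref{sec:low} gives the exact form of this theorem, which gains half a degree and has a converse.  That much follows from the Hurewicz theorem, and we claim no novelty for it.  Our subject is the range beyond the first nonzero $\Tor$, where base change may hold again.

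For noetherian rings and a residue field $k$ of $\oB$, the statement one would like is
\begin{equation} \tag{$\ast$} \label{eqn:star}
  \text{if $\rho^p(k)$ is bijective for all large $p$, then it is bijective for all $p \geq 3$.}
\end{equation}
If $A \rightarrow B$ is surjective and $\oA = B$, the source of $\rho^p$ is zero, and \eqref{eqn:star} is Quillen's conjecture \cite[5.6]{Q} that a cotangent complex of finite flat dimension has flat dimension at most two.  The conjecture holds for maps of finite flat dimension~\cite{Av99} and for algebra retracts~\cite{AI}.  Sch\"urg~\cite{Sch} has recently proved it in positive residue characteristic; he reports that the passage from characteristic two to all positive characteristics was also made by Liu.  His argument applies to simplicial rings with bounded homotopy, so it also gives \eqref{eqn:star} in positive residue characteristic when only finitely many $\Tor^A_q(B, \oA)$ are nonzero.

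We decide \eqref{eqn:star} in every characteristic.  In Section~\ref{sec:high} we prove it in positive residue characteristic, with no condition on $\Tor$ (Theorem~\ref{thm:rigid}).  The number $3$ cannot be lowered.  More precisely, there is a constant $C$ such that bijectivity in degrees $[n, Cn]$ implies bijectivity in degrees $[3, Cn]$.  In Section~\ref{sec:examples} we disprove \eqref{eqn:star} in characteristic zero, where no number can replace $3$ (Theorem~\ref{thm:zero}).  We also show there that no finite range of degrees controls the larger ones, even when $\oA = B$ (Theorem~\ref{thm:gap}).  Thus the single-degree rigidity theorems of Briggs--Iyengar~\cite{BI} and Soto Levins--Watson~\cite{SW} fail without their finiteness hypotheses; whether such a hypothesis is needed was asked in~\cite{SW}.  Non-noetherian examples of non-rigidity were given by Andr\'e~\cite{An96}.

From Turner~\cite{Tu} and Sch\"urg we take the plan of mapping to a free simplicial algebra and testing on its homotopy classes of slowest growth.  From Sch\"urg we also take the idea of playing boundedness against the connectivity of the powers of an ideal.  We present a bounded algebra as a retract of a nilpotent one, as in rational Lusternik--Schnirelmann category~\cite{FH}.  The new ingredient is a growth condition on filtrations that survives derived tensor products, although boundedness does not.

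We do not settle Quillen's conjecture itself in residue characteristic zero.  In the examples of Theorem~\ref{thm:zero}, $B$ and $\oA$ are different quotients of $A$.

\section{Notation and review of \cite{W2}}
\label{sec:notation}

Rings, including simplicial rings, are commutative with $1$, and complexes are graded homologically.  For a real number $a$, a complex or simplicial module $M$ is \emph{$a$-connective} if $\pi_i M = 0$ for $i < a$.

We write $D^p(B/A; J) = \Ext^p_B(\bL_{B/A}, J)$ and $D_p(B/A; J) = \pi_p(\bL_{B/A} \ltensor_B J)$.  In \cite{W1} the first group is identified with the cohomology of the sheaf of derivations on the site of $A$-algebras over $B$, using the standard resolution $P_A(B)$ as a hypercover.  The base change map of \cite[Section~5]{W2} is then the one induced by $P_A(B) \rightarrow P_{\oA}(\oB)$, which is $\rho^p(J)$.

The cotangent complex of simplicial rings has a transitivity triangle and commutes with derived base change \cite[II.2]{Illusie}, \cite[25.3]{Lurie}.  We need four further facts.  In the last two, $k$ is a field.
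\begin{enumerate}
\item[(F1)] \emph{The Hurewicz theorem} \cite[Proposition~25.3.6.1]{Lurie}.  If the cone $M$ of a map $G \rightarrow G'$ of simplicial rings is $m$-connective, with $m \geq 2$, then $\bL_{G'/G}$ is $m$-connective and the natural map $\pi_m M \rightarrow \pi_m \bL_{G'/G}$ is bijective.
\item[(F2)] \emph{Postnikov towers} \cite[Lemma~2.2.1.1]{TV}.  For $i \geq 1$, the map $\tau_{\leq i} G' \rightarrow \tau_{\leq i-1} G'$ is a square-zero extension by $(\pi_i G')[i]$.  The obstruction to lifting a map $G \rightarrow \tau_{\leq i-1} G'$ therefore lies in $\Ext^{i+1}(\bL_G, \pi_i G')$.
\item[(F3)] \emph{D\'ecalage} \cite[I.4.3.2.1]{Illusie}.  For a simplicial $k$-vector space $V$,
  \begin{equation*}
    \Sym^r(V[1]) \simeq \bigl(\textstyle\bigwedge^r V\bigr)[r] \qquad \text{and} \qquad \Sym^r(V[2]) \simeq \bigl(\Gamma^r V\bigr)[2r] .
  \end{equation*}
\item[(F4)] \emph{Quillen's convergence theorem} \cite[Theorem~6.12]{Q}.  Let $E$ be a simplicial $k$-algebra that is a polynomial ring in each degree and has $\pi_0 E = k$.  If $I$ is the kernel of $E \rightarrow k$, then $I^w$ is $w$-connective for every $w$.
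\end{enumerate}

\section{Base change in small degrees}
\label{sec:low}

Put $R = B \ltensor_A \oA$ and $T_q = \pi_q R = \Tor^A_q(B, \oA)$.  We call $\Delta = \bL_{\oB/R}$ the \emph{defect}.  Since $\bL_{R/\oA} \simeq \bL_{B/A} \ltensor_B R$, the transitivity triangle of $\oA \rightarrow R \rightarrow \oB$ reads
\begin{equation*}
  \bL_{B/A} \ltensor_B \oB \rightarrow \bL_{\oB/\oA} \rightarrow \Delta .
\end{equation*}
It gives a long exact sequence
\begin{equation} \label{eqn:les}
  \Ext^p(\Delta, J) \rightarrow D^p(\oB/\oA; J) \xrightarrow{\rho^p(J)} D^p(B/A; J) \rightarrow \Ext^{p+1}(\Delta, J) .
\end{equation}

\begin{theorem} \label{thm:low}
  For $n \geq 0$, the following are equivalent:
  \begin{enumerate}
  \item $T_q = 0$ for $0 < q \leq n$;
  \item for every $\oB$-module $J$, the map $\rho^p(J)$ is bijective for $p \leq n$ and injective for $p = n+1$.
  \end{enumerate}
  When they hold, there is an exact sequence
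  \begin{multline*}
    0 \rightarrow D^{n+1}(\oB/\oA; J) \rightarrow D^{n+1}(B/A; J) \rightarrow \Hom_{\oB}(T_{n+1}, J) \\ \rightarrow D^{n+2}(\oB/\oA; J) \rightarrow D^{n+2}(B/A; J) .
  \end{multline*}
\end{theorem}

The cone of $R \rightarrow \oB$ is $(\tau_{\geq 1} R)[1]$.  Under the first condition, (F1) shows that $\Delta$ is $(n+2)$-connective with $\pi_{n+2} \Delta = T_{n+1}$.  The second condition and the exact sequence then follow from~\eqref{eqn:les}.

Conversely, the second condition and~\eqref{eqn:les} give $\Ext^p(\Delta, J) = 0$ for $p \leq n+1$ and all $J$.  If $q \geq 1$ is least with $T_q \neq 0$, then $\Ext^{q+1}(\Delta, T_q) = \Hom(T_q, T_q) \neq 0$.  Hence $q > n$.  \qed

\begin{remark}
  The formation of $R$ and $\Delta$ commutes with taking stalks.  The same proof therefore applies to sheaves of rings on a topos with enough points, with local $\Ext$ in place of $\Ext$.
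\end{remark}

\section{Base change in large degrees}
\label{sec:high}

In this section $A$ and $\oA$ are noetherian and $B$ is essentially of finite type over $A$.  Our main result is

\begin{theorem} \label{thm:rigid}
  Let $k$ be the residue field of $\oB$ at a prime ideal, and assume that $k$ has characteristic $\ell > 0$.  There is an integer $C$ such that, if $n \geq 3$ and $\rho^p(k)$ is bijective for $n \leq p \leq Cn$, then $\rho^p(k)$ is bijective for $3 \leq p \leq Cn$.

  In particular, if $\rho^p(k)$ is bijective for all large $p$, then it is bijective for all $p \geq 3$.
\end{theorem}

Until Section~\ref{sec:noeth}, an \emph{algebra} is a simplicial $k$-algebra $G$ with $\pi_0 G = k$.  We write $I_G$ for the kernel of $G \rightarrow k$ and put
\begin{equation*}
  L(G) = \bL_{G/k} \ltensor_G k , \qquad D_n(G) = \pi_n L(G) .
\end{equation*}
If $G$ is a polynomial ring in each degree, then $L(G) \simeq I_G / I_G^2$.  The free algebra $\Sym(k[n])$ on a generator of degree $n$ is denoted $S(n)$.

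\subsection{Steep filtrations}

A filtration of a simplicial vector space $M$ will be a chain of simplicial subspaces $M = F^0 M \supset F^1 M \supset \cdots$.  For real numbers $s \geq 1$ and $c \geq 0$, we say that $M$ has \emph{slope $(s,c)$} if $F^w M$ is $(sw - c)$-connective for every $w$.  In that case $\gr^w M$ is $(sw-c)$-connective too.  Slopes obey two rules.
\begin{enumerate}
\item[(S1)] If $M$ has slope $(s,c)$ and $M'$ has slope $(s,c')$, then $M \otimes_k M'$, with the product filtration, has slope $(s, c+c')$.
\item[(S2)] If $M$ has slopes $(1,0)$ and $(s,c)$, then it has slope $(1 + \theta(s-1), \theta c)$ for every $\theta \in [0,1]$.
\end{enumerate}
The first holds because $F^w(M \otimes M')$ has a finite filtration whose quotients are $F^w M \otimes M'$ and the $\gr^a M \otimes F^{w-a} M'$ with $0 \leq a < w$.  The second is obtained by taking a weighted mean of the two bounds.

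\begin{definition*}
  A \emph{filtered algebra} is an algebra $G$ with a filtration such that $F^1 G = I_G$ and $F^a G \cdot F^b G \subset F^{a+b} G$.  It is \emph{steep} if it has slope $(1,0)$ and also slope $(s,c)$ for some $s > 1$ and some $c$.
\end{definition*}

By (S2), a steep algebra has slope $(s,1)$ for every $s > 1$ close enough to $1$.

Given maps of algebras $G \leftarrow E \rightarrow G'$, let $\Barc(G, E, G')$ be the diagonal of the bar construction $[j] \mapsto G \otimes E^{\otimes j} \otimes G'$.  It is a functorial model of $G \ltensor_E G'$.  If the algebras and maps are filtered, we give it the product filtration.

\begin{lemma} \label{lem:bar}
  If $G$, $E$ and $G'$ have slopes $(1,0)$ and $(s,1)$, then $\Barc(G, E, G')$ has slopes $(1,0)$ and $(s,2)$.  In particular, the bar construction of steep algebras is steep.  Moreover, $\gr^1 \Barc(G, E, G')$ is the homotopy pushout of $\gr^1 G \leftarrow \gr^1 E \rightarrow \gr^1 G'$.
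\end{lemma}

Normalize in the bar direction.  This exhibits $F^w \Barc(G, E, G')$ as a complex with an exhaustive increasing filtration whose quotients are
\begin{equation*}
  F^w\bigl(G \otimes I_E^{\otimes j} \otimes G'\bigr)[j], \qquad j \geq 0 .
\end{equation*}
By (S1), the tensor product has slopes $(1,0)$ and $(s, j+2)$.  After the shift by $j$, each quotient is thus both $w$-connective and $(sw-2)$-connective.  Finally, $\gr^1$ of the $j$-th term of the bar construction is $\gr^1 G \oplus (\gr^1 E)^{\oplus j} \oplus \gr^1 G'$, and these terms form the usual model of a homotopy pushout.  \qed

\begin{lemma} \label{lem:filtrations}
  Let $E$ be an algebra that is a polynomial ring in each degree.
  \begin{enumerate}
  \item If $\dim D_1(E) \leq c < \infty$, the $I_E$-adic filtration has slopes $(1,0)$ and $(2,c)$.
  \item There is a structure of filtered algebra on $E$, functorial in $E$, that has slope $(1,0)$ and satisfies $\pi_i \gr^1 E = 0$ for $i \neq 1$.
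  \end{enumerate}
\end{lemma}

Write $I = I_E$ and $V = I/I^2$, so that $\pi_0 V = 0$ and $I^j/I^{j+1} = \Sym^j V$.  Let $V' \subset V$ be the simplicial subspace whose normalized complex is the truncation $\tau_{\geq 2}$ of that of $V$.  Then $V'$ is $2$-connective and $V/V' \simeq D_1(E)[1]$.  The space $\Sym^j V$ is filtered with quotients
\begin{equation} \label{eqn:ab}
  \Sym^a(V/V') \otimes \Sym^b(V'), \qquad a + b = j .
\end{equation}
By (F3), the space~\eqref{eqn:ab} is $(a + 2b)$-connective, and it is acyclic if $a > \dim D_1(E)$.

In the first case, $\Sym^j V$ is therefore $(2j-c)$-connective.  Hence $I^w/I^{2w}$ is $(2w-c)$-connective.  By (F4), $I^{2w}$ is $2w$-connective and $I^w$ is $w$-connective.  This gives both slopes.

For the second assertion, let $I' \subset I$ be the preimage of $V'$ and put
\begin{equation*}
  F^w E = \sum_{a + 2b \geq w} I^a (I')^b .
\end{equation*}
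This is functorial and multiplicative, and $\gr^1 E = V/V'$.  In each simplicial degree, choose polynomial generators in $I$ whose images form a basis of $V$ containing a basis of $V'$.  Give weight $2$ to those that map into $V'$ and weight $1$ to the others.  Then $F^w E$ is spanned by the monomials of weight at least $w$.  It follows that $F^w E \supset I^w$, and that $F^w E / I^w$ has a finite filtration whose quotients are the spaces~\eqref{eqn:ab} with $a + b < w \leq a + 2b$.  These are $w$-connective, and so is $I^w$.  \qed

\subsection{Bounded algebras}

\begin{definition*}
  An algebra has \emph{height at most $h$} if it is a retract, in the homotopy category of algebras, of a steep algebra $G$ such that $\pi_1 G$ is finite dimensional and $\pi_i \gr^1 G = 0$ for $i > h$.
\end{definition*}

\begin{proposition} \label{prop:height}
  Consider a commutative square of algebras
  \begin{equation*}
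    \begin{array}{ccc}
      K_0 & \longrightarrow & K_1 \\
      \downarrow & & \downarrow \\
      K_2 & \longrightarrow & K_3
    \end{array}
  \end{equation*}
  in which each $\pi_\ast K_i$ has finite total dimension.  Put $K_{12} = K_1 \ltensor_{K_0} K_2$.  Then $K_3 \ltensor_{K_2} k$ has height at most $2$, and $K_3 \ltensor_{K_{12}} k$ has height at most $3$.
\end{proposition}

After a functorial resolution, we may assume that each $K_i$ is a polynomial ring in each degree.  Filter the square by Lemma~\ref{lem:filtrations}~(2).  Choose $d \geq 1$ such that the $K_i$ have no homotopy above degree $d$, and put $K'_i = K_i / F^{d+2} K_i$.

The algebra $K'_i$ has slope $(1,0)$ and its filtration is finite, so it is steep.  Also $\gr^1 K'_i = \gr^1 K_i$ has homotopy only in degree $1$.  Since $F^{d+2} K_i$ is $(d+2)$-connective, the composite
\begin{equation} \label{eqn:retract}
  K_i \rightarrow K'_i \rightarrow \tau_{\leq d} K'_i
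\end{equation}
is a weak equivalence.  If we use the coskeleton as a model for $\tau_{\leq d}$, both arrows are maps of strictly commutative squares.

Apply bar constructions to~\eqref{eqn:retract}.  We find that the two algebras in the statement are homotopy retracts of
\begin{equation*}
  \Barc(K'_3, K'_2, k) \qquad \text{and} \qquad \Barc\bigl(K'_3, \Barc(K'_1, K'_0, K'_2), k\bigr) ,
\end{equation*}
respectively.  These are steep by Lemma~\ref{lem:bar}.  In each case $\pi_1$ is a quotient of $\pi_1 K'_3 = \pi_1 K_3$, so it is finite dimensional.  A homotopy pushout of complexes raises the top degree of homotopy by at most one.  By Lemma~\ref{lem:bar} again, $\gr^1$ of the first algebra has no homotopy above degree $2$, and $\gr^1$ of the second has none above degree $3$.  \qed

\subsection{Maps to free algebras}

The characteristic of $k$ enters only through the following well-known fact.

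\begin{lemma} \label{lem:frob}
  If $n \geq 3$ and $r$ is a power of $\ell$, then $\pi_{n+2r-2} \Sym^r(k[n]) \neq 0$.
\end{lemma}

We may assume $k = \bF_\ell$.  By (F3), the group in question is $\pi_m \Gamma^r(k[m])$ with $m = n-2$.  For a finite dimensional vector space $V$, the $r$-th power map $V^\vee \rightarrow \Sym^r(V^\vee)$ is linear.  Its transpose is a natural map $\Gamma^r V \rightarrow V$, which is bijective if $\dim V = 1$.  Apply it to the standard simplicial model of $k[m]$, which is zero below degree $m$ and one dimensional in degree $m$.  We obtain a surjection $\pi_m \Gamma^r(k[m]) \rightarrow \pi_m(k[m]) = k$.  \qed

\begin{proposition} \label{prop:key}
  Let $G$ be an algebra of height at most $h$.  For every sufficiently large integer $C$, and every $n \geq 3$ with $n > h$, each map
  \begin{equation*}
    f : G \rightarrow \tau_{\leq Cn} S(n)
  \end{equation*}
  in the homotopy category of algebras induces zero on $D_n$.
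\end{proposition}

The conclusion passes to retracts.  We may thus assume that $G$ is steep, that $c = \dim \pi_1 G$ is finite, and that $\pi_i \gr^1 G = 0$ for $i > h$.  Choose $s$ with $1 < s \leq 1 + 1/(c+1)$ such that $G$ has slope $(s,1)$.  We will show that any $C \geq 1 + \ell/(s-1)$ works.

First we remove the cells of $G$ below dimension $n$.  Attaching cells one dimension at a time, we find a map $E \rightarrow G$ with $n$-connective cone, where $E$ is built from $k$ using cells of dimensions $1, \ldots, n-1$, exactly $c$ of which have dimension $1$.  The algebra $E$ is a polynomial ring in each degree and $\dim D_1(E) \leq c$.  Give it the $I_E$-adic filtration.  Then $E \rightarrow G$ is filtered, and $E$ has slopes $(1,0)$ and $(s,1)$ by Lemma~\ref{lem:filtrations}~(1) and (S2).  By Lemma~\ref{lem:bar}, the algebra
\begin{equation*}
  H = \Barc(G, E, k)
\end{equation*}
has slope $(s,2)$.

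The ideal $I_H$ is obtained from the cone of $E \rightarrow G$ by applying $- \ltensor_E k$, so it is $n$-connective.  Hence $\pi_n I_H = D_n(H)$ by (F1).  The restriction of $f$ to $E$ is homotopic to the augmentation, because the cells of $E$ have dimension less than $n$ and the augmentation ideal of the target is $n$-connective.  Thus $f$ factors up to homotopy through a map $g : H \rightarrow \tau_{\leq Cn} S(n)$.

Suppose now that $f(v) \neq 0$ for some $v \in D_n(G)$.  Let $v' \in D_n(H) = \pi_n I_H$ be the image of $v$.  For any filtered algebra, the projection $I \rightarrow \gr^1$ factors naturally as $I \rightarrow L \rightarrow \gr^1$, because $I^2 \subset F^2$.  The image of $v'$ in $\pi_n \gr^1 H$ therefore comes from $\pi_n \gr^1 G$, which is zero.  So $v'$ is represented by a simplicial map $k[n] \rightarrow F^2 H$.  This extends to a map of algebras $e : S(n) \rightarrow H$ with
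\begin{equation*}
  e\bigl(\Sym^r(k[n])\bigr) \subset F^{2r} H \qquad \text{for all $r$.}
\end{equation*}
The composite $ge$ sends the generator of $S(n)$ to a nonzero multiple of the generator.  As $S(n)$ is free, $ge$ is homotopic to an automorphism of $S(n)$ followed by truncation.  In particular, $e$ is injective on $\pi_i$ for $i \leq Cn$.

Let $r$ be the least power of $\ell$ with $2(s-1)r > n$.  Then $r > 1$, so $2(s-1)r \leq \ell n$.  The integer $i = n + 2r - 2$ therefore satisfies
\begin{equation*}
  i \leq Cn \qquad \text{and} \qquad i < 2sr - 2 .
\end{equation*}
By the first inequality, $e$ is injective on the summand $\pi_i \Sym^r(k[n])$ of $\pi_i S(n)$, which is nonzero by Lemma~\ref{lem:frob}.  But on this summand $e$ factors through $\pi_i F^{2r} H$, which vanishes by the second inequality.  This is a contradiction.  \qed

\subsection{Noetherian rings}
\label{sec:noeth}

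We return to the setting of Theorem~\ref{thm:rigid}.  Put $\delta_j = \pi_j(\Delta \ltensor_{\oB} k)$, so that $\Ext^j(\Delta, k)$ is the dual of $\delta_j$.

\begin{lemma} \label{lem:descend}
  There is an integer $C \geq 1$ with the following property.  Let $n \geq 3$ and assume that $\delta_j = 0$ for $n < j \leq Cn + 1$.  If $n \geq 4$, then $\delta_n = 0$.  If $n = 3$, then the map $D_3(\oB/\oA; k) \rightarrow \delta_3$ is zero.
\end{lemma}

We first reduce to surjections of complete local rings.  Write $B$ as a localization of a quotient of $A[t] = A[t_1, \ldots, t_m]$.  Replacing $A$ and $\oA$ by $A[t]$ and $\oA[t]$ does not change $R$ or $\Delta$, and the map $\bL_{\oB/\oA} \rightarrow \Delta$ factors through $\bL_{\oB/\oA[t]}$.  After making this replacement and localizing, we may assume that $A \rightarrow \oA$ is a local homomorphism of local rings and that $A \rightarrow B$ is surjective.

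Let $\oA'$ be the completion of $\oA$.  By \cite[Theorem~1.1]{AFH}, the map $A \rightarrow \oA'$ factors as a flat map $A \rightarrow A'$ to a complete noetherian local ring, followed by a surjection.  Replace $(A, B, \oA)$ by $(A', B \otimes_A A', \oA')$.  This replaces $R$ by $R \otimes_{\oA} \oA'$, and it replaces $\bL_{\oB/\oA} \rightarrow \Delta$ by its base change to the completion of $\oB$.  By Cohen's theorem, we may now assume that $A$, $B$, $\oA$ and $\oB$ are quotients of one regular local ring $P$ with residue field $k$.

For a nonzero quotient $X$ of $P$, let $K_X = X \ltensor_P k$, computed with the standard resolution of $X$ over $P$.  This is an algebra in the sense used above, it is functorial in $X$, and its homotopy $\Tor^P_\ast(X, k)$ has finite total dimension.  Since $K_B \ltensor_{K_A} K_{\oA} \simeq R \ltensor_P k$, Proposition~\ref{prop:height} shows that
\begin{equation*}
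  G_1 = \oB \ltensor_{\oA} k \qquad \text{and} \qquad G = \oB \ltensor_R k
\end{equation*}
have heights at most $2$ and $3$, respectively.  By base change, the map $L(G_1) \rightarrow L(G)$ is $\bL_{\oB/\oA} \ltensor k \rightarrow \Delta \ltensor k$.  In particular, $D_j(G) = \delta_j$.  Choose $C$ so that Proposition~\ref{prop:key} applies to both algebras.

Let $\lambda$ be a linear form on $\delta_n$.  It is induced by a map $G \rightarrow k \oplus k[n] = \tau_{\leq n} S(n)$.  By (F2), the successive obstructions to lifting this map to $\tau_{\leq Cn} S(n)$ lie in the groups
\begin{equation*}
  \Hom_k\bigl(\delta_{i+1}, \pi_i S(n)\bigr), \qquad n < i \leq Cn .
\end{equation*}
These vanish by assumption, so a lift $f$ exists.  If $n \geq 4$, Proposition~\ref{prop:key} applied to $f$ gives $\lambda = 0$.  If $n = 3$, we apply it to the restriction of $f$ to $G_1$, and find that $\lambda$ vanishes on the image of $D_3(G_1)$.  As $\lambda$ was arbitrary, the lemma follows.  \qed

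\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
  Let $C_0$ be the constant of Lemma~\ref{lem:descend}, and put $C = C_0 + 1$.  If $\rho^p(k)$ is bijective for $n \leq p \leq Cn$, then $\delta_j = 0$ for $n < j \leq C_0 n + 1$ by~\eqref{eqn:les}.  Applying the lemma with $n, n-1, \ldots, 4$ in turn, we obtain $\delta_j = 0$ for $4 \leq j \leq C_0 n + 1$.  One more application shows that $D_3(\oB/\oA; k) \rightarrow \delta_3$ is zero, and hence so is its transpose $\Ext^3(\Delta, k) \rightarrow D^3(\oB/\oA; k)$.  Now~\eqref{eqn:les} shows that $\rho^p(k)$ is bijective for $3 \leq p \leq n$, as required.
\end{proof}

The hypothesis on residue fields in the following corollary holds if $\oB$ has positive characteristic, and also if $\oB$ is of finite type over $\bZ$.

\begin{corollary} \label{cor:global}
  Assume that the residue field $k$ at each maximal ideal of $\oB$ has positive characteristic, and that for each such $k$ the map $\rho^p(k)$ is bijective for all large $p$.  Then:
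  \begin{enumerate}
  \item $\Delta$ is represented by a complex of finitely generated projective modules in degrees $2$ and $3$;
  \item for every $\oB$-module $J$, the map $\rho^p(J)$ is surjective for $p = 3$ and bijective for $p \geq 4$;
  \item if $\Tor^A_1(B, \oA) = \Tor^A_2(B, \oA) = 0$, then $\Tor^A_q(B, \oA) = 0$ for all $q > 0$.
  \end{enumerate}
\end{corollary}

The complex $\Delta$ is $2$-connective.  Its homology modules are finitely generated, because $A \rightarrow B$ and $\oA \rightarrow \oB$ are maps of noetherian rings essentially of finite type.  By Theorem~\ref{thm:rigid} and~\eqref{eqn:les}, we have $\delta_j = 0$ for $j \geq 4$ at every maximal ideal.  This proves the first assertion, and the second follows from~\eqref{eqn:les}.  In the situation of the third, $\Delta$ is $4$-connective by (F1), so it is zero.  Theorem~\ref{thm:low} then gives the vanishing of all the $T_q$ with $q > 0$.  \qed

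\begin{remark}
  The bounds are optimal.  Take $A = k[x,y]/(xy)$, $B = A/(y)$ and $\oA = A/(x)$, so that $\oB = k$.  Here $T_1 = 0$ and $T_2 = k$.  Since $A$ is a complete intersection and $B$ and $\oA$ are smooth, transitivity gives $D^p(B/A; k) = 0$ for $p \geq 3$ and $D^p(k/\oA; k) = 0$ for $p \geq 2$.  Thus $\rho^p(k)$ is bijective for $p \geq 3$, whereas Theorem~\ref{thm:low} shows that $\rho^2(k)$ has cokernel $k$.  So $3$ cannot be replaced by $2$ in Theorem~\ref{thm:rigid}, and the condition on $\Tor_2$ cannot be dropped from the corollary.
\end{remark}

\section{Counterexamples}
\label{sec:examples}

\subsection{Characteristic zero}

\begin{theorem} \label{thm:zero}
  Let $k$ be a field of characteristic zero and let $\Sigma$ be a finite set of positive even integers.  There are a reduced standard graded $k$-algebra $A$ and graded quotients $B$ and $\oA$, with $\oB = k$, such that $\rho^p(k)$ is bijective if and only if $p \notin \Sigma$.
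\end{theorem}

We intersect a diagonal with the graph of an automorphism.  The use of scalars of infinite order to isolate one degree is familiar from the examples of Jorgensen and \c{S}ega~\cite{JS}.

Let $\Lambda$ be a standard graded $k$-algebra, and let $\varphi$ be a graded automorphism that fixes no nonzero linear form.  Put $A = \Lambda \otimes_k \Lambda$.  Let $B$ and $\oA$ be copies of $\Lambda$, made into $A$-algebras by $a \otimes b \mapsto ab$ and $a \otimes b \mapsto a \varphi(b)$, respectively.  Then $\oB$ is the quotient of $\Lambda$ by the elements $b - \varphi(b)$, so $\oB = k$.  Write
\begin{equation*}
  W_p = D_{p-1}(\Lambda/k; k) = D_p(k/\Lambda; k) .
\end{equation*}
These spaces are finite dimensional, and $W_0 = 0$.

\begin{lemma} \label{lem:graph}
  The map $\rho^p(k)$ is the transpose of $1 - \varphi : W_p \rightarrow W_p$.
\end{lemma}

We have $D_{p-1}(A/k; k) = W_p \oplus W_p$.  The map to $D_{p-1}(B/k; k)$ is $(u,v) \mapsto u + v$, and the map to $D_{p-1}(\oA/k; k)$ is $(u,v) \mapsto u + \varphi(v)$.  The first is surjective for all $p$.  Transitivity therefore identifies $D_p(B/A; k)$ with the space of pairs $(u, -u)$, and it identifies $D_p(k/\oA; k)$ with $W_p$.  By naturality, the map between them sends $(u, -u)$ to $u - \varphi(u)$.  \qed

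Now let $m$ be a positive odd integer and take
\begin{equation*}
  \Lambda = k[x_1, \ldots, x_m, y]/(x_1 y, \ldots, x_m y) .
\end{equation*}
Choose distinct primes $\ell_1, \ldots, \ell_m$, and put $\varphi(x_i) = \ell_i x_i$ and $\varphi(y) = (\ell_1 \cdots \ell_m)^{-1} y$.

\begin{lemma} \label{lem:fixed}
  The subspace of $W_p$ fixed by $\varphi$ has dimension $1$ if $p = m+1$, and is zero otherwise.
\end{lemma}

The ring $\Lambda$ and the spaces $W_p$ are $\bZ^{m+1}$-graded.  In multidegree $\alpha = (a_1, \ldots, a_m, b)$, the map $\varphi$ is multiplication by $\prod_i \ell_i^{a_i - b}$.  This equals $1$ exactly when $\alpha$ is a multiple of $\varepsilon = (1, \ldots, 1)$.  We call such multidegrees diagonal.

As $\Lambda$ is defined by quadratic monomials, it is Koszul~\cite{Fr}: the space $\Tor^\Lambda_p(k,k)$ lies in total degree $p$.  In characteristic zero, $\Tor^\Lambda_\ast(k,k)$ is a free graded commutative algebra whose space of indecomposables is naturally $\bigoplus_p W_p$ \cite[Section~7]{Q}.  So $W_p$ also lies in total degree $p$.  Let $w_\alpha$ be the dimension of $W_{|\alpha|}$ in multidegree $\alpha$.  The multigraded Hilbert series of $\Lambda$ is the reciprocal of the Euler characteristic of $\Tor^\Lambda_\ast(k,k)$.  Writing $z^\alpha$ for the monomials in $x_1, \ldots, x_m, y$, we obtain
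\begin{equation*}
  \prod_\alpha (1 - z^\alpha)^{(-1)^{|\alpha|} w_\alpha}
  = \frac{1}{\prod_i (1 - x_i)} + \frac{y}{1-y}
  = \frac{1 + y \bigl(\prod_i (1 - x_i) - 1\bigr)}{(1-y) \prod_i (1 - x_i)} .
\end{equation*}

Take logarithms and keep only the diagonal monomials.  On the left, this retains exactly the factors with $\alpha$ diagonal.  On the right, the denominator contributes nothing.  The only diagonal term of $y^j \bigl(\prod_i (1 - x_i) - 1\bigr)^j$ is $(-z^\varepsilon)^j$, since $m$ is odd.  Hence the numerator contributes $\log(1 - z^\varepsilon)$.  Because $|\varepsilon| = m+1$ is even, we find
\begin{equation*}
  \prod_{j \geq 1} (1 - z^{j \varepsilon})^{w_{j \varepsilon}} = 1 - z^\varepsilon .
\end{equation*}
Thus $w_\varepsilon = 1$ and $w_{j\varepsilon} = 0$ for $j > 1$.  \qed

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
  Take the tensor product of the pairs $(\Lambda, \varphi)$ just constructed, with $m + 1$ running through $\Sigma$.  The space $W_p$ of a tensor product is the direct sum of those of the factors, so Lemmas~\ref{lem:graph} and~\ref{lem:fixed} give the assertion about $\rho^p(k)$.  The ring $A$ is defined by squarefree monomials, so it is reduced.
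\end{proof}

\begin{remark}
  For $\Sigma = \{ q \}$, Theorem~\ref{thm:low} shows that $\Tor^A_j(B, \oA)$ vanishes for $0 < j < q-1$ but not for $j = q-1$.  Taking $q \geq 4$, we see that all three conclusions of Corollary~\ref{cor:global} fail in characteristic zero.
\end{remark}

\subsection{Finitely many degrees}

Theorem~\ref{thm:rigid} carries information from larger degrees to smaller ones.  The next theorem shows that there is no implication in the other direction, even in the setting of Quillen's conjecture.  Recall that in that setting $\rho^p(J)$ is bijective exactly when $D^p(B/A; J) = 0$.

\begin{theorem} \label{thm:gap}
  Let $k$ be any field and let $c \geq 2$.  There is a surjection $A \rightarrow B$ of local rings essentially of finite type over $k$, with residue field $k$, such that
  \begin{equation*}
    D^p(B/A; J) = 0 \quad \text{for $3 \leq p \leq c+1$ and all $J$,} \qquad \text{but} \qquad D^{c+2}(B/A; k) \neq 0 .
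  \end{equation*}
\end{theorem}

Let $Q$ be the localization at the origin of
\begin{equation*}
  k[x_1, \ldots, x_c, y_1, \ldots, y_c]/(x_1 y_1, \ldots, x_c y_c) ,
\end{equation*}
and put $Q' = Q/(x_1, \ldots, x_c)$.  We use a known gap in $\Tor$ over this ring, the one showing that Murthy's rigidity theorem for complete intersections is sharp (cf.~\cite{BJ}).  We include the computation.

\begin{lemma} \label{lem:gap}
  There is a finitely generated $Q$-module $M$ with $\Tor^Q_q(M, Q') = 0$ for $1 \leq q \leq c$ and $\Tor^Q_{c+1}(M, Q') = k$.
\end{lemma}

Over $k[x,y]/(xy)$, the quotient by $y$ is resolved by free modules of rank one, with differentials $y, x, y, \ldots$.  The dual complex has cohomology only in degree $0$, where it is the ideal $(x)$.  Modulo $x$, the resolution has homology $k$ in each even degree and none in odd degrees, while its dual has cohomology only in odd degrees.

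Take the tensor product over $k$ of $c$ such resolutions and localize.  We get a free resolution $N$ of $Q/(y_1, \ldots, y_c)$.  Its dual $N^\vee$ has cohomology only in degree $0$, where it is the ideal $(x_1 \cdots x_c)$.  By the K\"unneth formula, $H_0(N \otimes Q') = k$ and $H^i(N^\vee \otimes Q') = 0$ for $i < c$.

Splicing gives an exact complex of finitely generated free modules
\begin{equation*}
  Y : \qquad \cdots \rightarrow N_1 \rightarrow N_0 \xrightarrow{x_1 \cdots x_c} N_0^\vee \rightarrow N_1^\vee \rightarrow \cdots ,
\end{equation*}
with $Y_0 = N_0$.  The middle arrow becomes zero over $Q'$.  Hence $H_j(Y \otimes Q') = 0$ for $-c \leq j \leq -1$, and $H_0(Y \otimes Q') = k$.  Let $M$ be the cokernel of $Y_{-c} \rightarrow Y_{-c-1}$.  Then $\Tor^Q_q(M, Q') = H_{q-c-1}(Y \otimes Q')$ for $q \geq 1$.  \qed

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  Let $A = Q + M$ be the trivial square-zero extension of $Q$ by the module of Lemma~\ref{lem:gap}, and put $B = Q' \otimes_Q A$.  Since $Q$ is a complete intersection and $Q'$ is essentially smooth over $k$, transitivity gives $D^p(Q'/Q; J) = 0$ for $p \geq 3$ and all $J$.

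  Apply Theorem~\ref{thm:low}, with $n = c$, to the base change of $Q \rightarrow Q'$ along $Q \rightarrow A$.  For $p \leq c+1$, it embeds $D^p(B/A; J)$ in $D^p(Q'/Q; J)$, which gives the required vanishing.  As $c + 1 \geq 3$, its exact sequence also gives
  \begin{equation*}
    D^{c+2}(B/A; k) \simeq \Hom_B\bigl(\Tor^Q_{c+1}(Q', A), k\bigr) = k . \qedhere
  \end{equation*}
\end{proof}

\end{document}
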